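# The complete Kutta–Joukowski theorem for a quantized vortex in a dissipative superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The force on a straight quantized vortex is expressed in terms of the distant flow, using the full nonlinear, compressible, viscous and heat-conducting Landau–Khalatnikov equations. The counterflow is finite and may have any direction, and no model of the core is needed. Every steady flow that tends to a subcritical uniform state, with the normal fluid moving past the vortex, and that produces entropy at a finite rate is shown to have a Gaussian wake. The force is exactly the sum of two Magnus terms, a recoil due to the entropy outflow, and a wake term involving an explicit inertia tensor. This completes the formula of Sourie and Chamel, which covered only the irrotational part of the flow.

## 1. Introduction

A quantized vortex exchanges momentum with both components of a superfluid. In the frame of the vortex, the superflow exerts the Magnus force per unit length

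$$\mathbf F_{\rm sM}=-\bar\rho_s\kappa\,\hat{\mathbf z}\times\bar{\mathbf v}_s ,\tag{1}$$

where $\kappa$ is the circulation, $\hat{\mathbf z}$ is the direction of the line, and bars denote values at infinity. The remaining force $\mathbf F_n=\mathbf F-\mathbf F_{\rm sM}$ has been debated for decades [1–4]. Since hydrodynamics fails in the core, it is natural to seek an expression for it that involves only the distant flow.

Two approaches have been followed. Thouless *et al.* [3] and Sonin [4], building on Hall and Vinen [1], described the distant normal flow by the classical Oseen solution at constant densities. They found a viscous drag and a lift proportional to the normal circulation. The accompanying wake has also been seen in simulations [5].

The second approach uses the currents and momenta of nondissipative multifluid theory [6,7]. In this way Sourie and Chamel [8] obtained

$$\mathbf F=-\bar\rho\kappa\,\hat{\mathbf z}\times\bar{\mathbf v}-\bar s\,\mathcal C_n\,\hat{\mathbf z}\times\bar{\mathbf v}_n+\bar\rho_nD_n(\bar{\mathbf v}_n-\bar{\mathbf v}_s).\tag{2}$$

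Here $\rho\mathbf v$ is the mass current, $s$ the entropy density, $\mathcal C_n$ the circulation of the normal momentum, and $-D_n$ the outward flux of $\mathbf v_n$. They assumed first-order perturbation theory, uniform densities and temperature, and an irrotational normal flow. They left the complete force as an open problem.

For an ordinary fluid the complete answer is known. Filon [9] related the drag to the flux deficit in the wake, Liu, Zhu and Wu [10] extended this to the linearized compressible far field, and Oswatitsch [11] related drag to entropy flow. For plane incompressible flow, the nonlinear far field was established by Smith and Sazonov [12–14]. These results do not cover a superfluid, where counterflow couples shear to temperature and the wake also disturbs the superflow.

In this paper we obtain the complete force, Eq. (17), with none of the simplifications behind Eq. (2). The decay that makes the far field linear is proved rather than assumed. The theorem is presented in Section 2 and discussed in Section 3. The proofs are given in the appendices.

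## 2. Complete Kutta–Joukowski theorem

### 2.1. Force, power and entropy outflow: general definitions

We consider a steady flow that is independent of $z$, in a frame where the vortex is at rest. Outside some radius $r_0$, the fields are twice continuously differentiable and obey the two-fluid equations [15]. The interior may be a bare core or a wire of any section. We require only that it emit no mass.

With $\mathbf w=\mathbf v_n-\mathbf v_s$ and $\xi=w^2/2$, the pressure is a smooth function $P(\mu,T,\xi)$ satisfying $dP=\rho\,d\mu+s\,dT+\rho_n\,d\xi$. As in Refs. [7,8], we use the variables

$$B=\mu+\tfrac12v_s^2,\qquad \boldsymbol\Theta=\frac{\rho_n}{s}\mathbf w,\qquad H=T+\boldsymbol\Theta\cdot\mathbf v_n,\qquad \mathbf S=s\mathbf v_n,\qquad \mathbf j=\rho\mathbf v=\rho\mathbf v_s+s\boldsymbol\Theta .$$

The thermodynamic identity and the ideal momentum flux then read

$$dP=\rho\,dB+s\,dH-\mathbf j\cdot d\mathbf v_s-\mathbf S\cdot d\boldsymbol\Theta,\qquad \Pi_{ik}=P\delta_{ik}+v_{si}j_k+\Theta_iS_k .\tag{3}$$

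The equations of motion are

$$\nabla\cdot\mathbf j=0,\quad \nabla\times\mathbf v_s=0,\quad \nabla(B+h)=0,\quad \partial_k(\Pi_{ik}+\tau_{ik})=0,\quad \nabla\cdot\mathbf I=0,\tag{4}$$

where $\mathbf I=B\mathbf j+H\mathbf S+\mathbf q+h(\mathbf j-\rho\mathbf v_n)+\tau\cdot\mathbf v_n$ is the energy flux.

Let $e$ be the rate of strain of $\mathbf v_n$, let $e^\circ$ be its traceless part, and set $D=\nabla\cdot(\mathbf j-\rho\mathbf v_n)$. The dissipative terms are

$$\tau=-2\eta e^\circ-(\zeta_1D+\zeta_2\nabla\cdot\mathbf v_n)\mathbf 1,\qquad h=-\zeta_3D-\zeta_1\nabla\cdot\mathbf v_n,\qquad \mathbf q=-\chi\nabla T .$$

The coefficients are smooth functions of the state, with $\eta,\chi>0$, $\zeta_2,\zeta_3\ge0$ and $\zeta_1^2\le\zeta_2\zeta_3$. Equations (4) imply $\nabla\cdot(\mathbf S+\mathbf q/T)=\sigma$, where

$$T\sigma=2\eta|e^\circ|^2+\zeta_2(\nabla\cdot\mathbf v_n)^2+2\zeta_1D\,\nabla\cdot\mathbf v_n+\zeta_3D^2+\chi|\nabla T|^2/T.\tag{5}$$

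Take a circle of radius $r$ with outward normal $\mathbf n$. The force on the vortex, the power that it emits and the entropy outflow, all per unit length, are

$$\mathbf F=-\oint(\Pi+\tau)\cdot\mathbf n\,d\ell,\qquad W=\oint\mathbf I\cdot\mathbf n\,d\ell,\qquad \Sigma=\lim_{r\to\infty}\oint\Big(\mathbf S+\frac{\mathbf q}{T}\Big)\cdot\mathbf n\,d\ell .\tag{6}$$

The first two do not depend on $r$. The third is the entropy leaving the core plus $\iint\sigma\,dx\,dy$.

### 2.2. Conditions far from the vortex

We make two assumptions.

1. As $r\to\infty$, the fields $B,\mathbf v_s,T,\mathbf v_n$ tend to constants and their gradients tend to zero. No rate of convergence is imposed. The limits $\bar\rho_s,\bar\rho_n,\bar s,\bar T$ are positive.
2. The total entropy production $\iint\sigma\,dx\,dy$ is finite.

A boost along $z$ and a rotation bring the asymptotic normal velocity to the form $\bar{\mathbf v}_n=U\hat{\mathbf x}$. We suppose that $U>0$. Deviations from the asymptotic state are denoted by $\delta$, and the subscript $\parallel$ denotes projection on the $xz$ plane. Irrotationality gives $\delta v_{sz}=0$.

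Circulations are averaged over the radius. Fix a smooth weight $\varpi$ of unit integral supported in $(1,2)$, and write $\langle X\rangle_R=\int X(r)\,\varpi(r/R)\,dr/R$. We define

$$\mathcal C_n=\lim_{R\to\infty}\Big\langle\oint\boldsymbol\Theta\cdot d\boldsymbol\ell\Big\rangle_R .\tag{7}$$

The existence of this limit is part of the theorem.

### 2.3. Superfluid versus classical wakes

By Eq. (3), the linearized nondissipative equations are

$$\delta B=0,\quad\nabla\times\delta\mathbf v_s=0,\quad\nabla\cdot\delta\mathbf j=\nabla\cdot\delta\mathbf S=0,\quad\nabla\delta H+U(\partial_x\delta\boldsymbol\Theta-\nabla\delta\Theta_x)=0.\tag{8}$$

A plane-wave solution with real wave vector $\mathbf k\perp\hat{\mathbf z}$ and $k_x\ne0$ would be a stationary first- or second-sound wave.

The solutions with $k_x=0$ are shear disturbances, defined by

$$\delta B=\delta j_y=\delta v_{sx}=\delta\Pi_{yy}=\delta S_y=0.\tag{9}$$

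For these, $\delta\mathbf v_n=\mathbf V$ lies in the $xz$ plane and $\delta\mathbf v_s=v'\hat{\mathbf y}$. The condition on $\Pi_{yy}$ gives $\delta H=U\delta\Theta_x$, or equivalently

$$\delta T=-\bar{\boldsymbol\Theta}\cdot\mathbf V .\tag{10}$$

Introduce the operators $\partial_1=\partial_\xi-(\bar\rho_n/\bar s)\partial_T$ and $\partial_2=\partial_\mu-\partial_\xi$, and write $P_{ij}=\partial_i\partial_jP$ at the asymptotic state. Since $\bar v_{sy}=-\bar w_y$, any thermodynamic function varies according to $\delta=(\bar{\mathbf w}\cdot\mathbf V)\partial_1+\bar w_yv'\partial_2$. Therefore

$$\delta\rho_s=P_{12}\,\bar{\mathbf w}\cdot\mathbf V+P_{22}\bar w_yv',\qquad \bar s\,\delta(\rho_n/s)=P_{11}\,\bar{\mathbf w}\cdot\mathbf V+P_{12}\bar w_yv'.$$

The condition $\delta j_y=\bar\rho_sv'-\bar w_y\delta\rho_s=0$ now yields

$$v'=\epsilon\,\bar{\mathbf w}\cdot\mathbf V,\qquad\epsilon=\frac{\bar w_yP_{12}}{\bar\rho_s-\bar w_y^2P_{22}}.\tag{11}$$

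It follows that $\bar s\,\delta\boldsymbol\Theta_\parallel=\rho^*\mathbf V$, with the inertia tensor

$$\rho^*=\bar\rho_n\mathbf 1+\left(P_{11}+\frac{\bar w_y^2P_{12}^2}{\bar\rho_s-\bar w_y^2P_{22}}\right)\bar{\mathbf w}_\parallel\otimes\bar{\mathbf w}_\parallel .\tag{12}$$

Because shear carries a temperature variation, heat conduction adds to the viscosity. The relevant tensors turn out to be

$$\eta^*=\bar\eta\,\mathbf 1+\frac{\bar\chi}{\bar T}\,\bar{\boldsymbol\Theta}_\parallel\otimes\bar{\boldsymbol\Theta}_\parallel,\qquad\nu=\eta^*(\rho^*)^{-1}.\tag{13}$$

All three tensors act in the $xz$ plane and commute.

We call the asymptotic state **subcritical** if the following conditions hold.

- (S1) The matrix $\partial j_i/\partial v_{sk}$, with $i,k\in\{x,y\}$ and $B,T,\mathbf v_n$ fixed, is positive definite. Its $yy$ element is $\bar\rho_s-\bar w_y^2P_{22}$.
- (S2) The tensor $\rho^*$ is positive definite.
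- (S3) There is no stationary sound wave.

These conditions hold for all sufficiently small velocities. This is clear for (S1) and (S2). For (S3), Eqs. (8) force $\delta H=0$, $\delta\mathbf v_s=\phi_1\mathbf k$ and $\delta\boldsymbol\Theta=\phi_2\mathbf k$. The equations $\mathbf k\cdot\delta\mathbf j=\mathbf k\cdot\delta\mathbf S=0$ then form a linear system for $(\phi_1,\phi_2)$. For $|\mathbf k|=1$, its determinant is continuous in the velocities and equals $\bar s^2\bar\rho_s/\bar\rho_n\neq0$ when they vanish.

### 2.4. Force on a vortex: explicit formula

Define the matrix heat kernel

$$G(x,y)=\Big(\frac{4\pi\nu x}{U}\Big)^{-1/2}\exp\Big(-\frac{Uy^2}{4x}\,\nu^{-1}\Big)\quad(x>0),\qquad G=0\quad(x\le0).\tag{14}$$

**Theorem.** *Consider any solution of Eqs. (4) that satisfies assumptions 1 and 2, with $U>0$ and a subcritical asymptotic state.*

*(a) There is a vector $\mathbf Q$ in the $xz$ plane, the flux deficit of the wake, such that as $L\to\infty$*

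$$L\,\delta\mathbf v_n(L^2x,Ly)\to-G\mathbf Q,\tag{15}$$

$$L\,\delta T(L^2x,Ly)\to\bar{\boldsymbol\Theta}\cdot G\mathbf Q,\qquad L\,\delta\mathbf v_s(L^2x,Ly)\to-\epsilon\,(\bar{\mathbf w}\cdot G\mathbf Q)\,\hat{\mathbf y}.\tag{16}$$

*The convergence is in the mean on every bounded set.*

*(b) The limit (7) exists, and the force is exactly*

$$\boxed{\ \mathbf F=-\bar\rho\kappa\,\hat{\mathbf z}\times\bar{\mathbf v}-\bar s\,\mathcal C_n\,\hat{\mathbf z}\times\bar{\mathbf v}_n-\bar{\boldsymbol\Theta}\,\Sigma+U\rho^*\mathbf Q\ }\tag{17}$$

*(c) The entropy outflow is tied to the wake by $\bar H\Sigma-W=U^2(\rho^*\mathbf Q)_x$. Equivalently,*

$$\mathbf F_n\cdot\bar{\mathbf v}_n=\bar T\Sigma-W.\tag{18}$$

*(d) For each field $X$, the rescaled deviation $R\,\delta X(R\mathbf r)$ converges as a distribution away from the origin when $R\to\infty$. The limit consists of a layer on the positive $x$ axis and a smooth field proportional to $1/r$. It is fixed by $\kappa$, $\mathbf F$, $W$ and the asymptotic state.*

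Equation (18) is invariant under boosts along $z$. It therefore also holds in the rest frame of a wire exposed to an axial flow.

### 2.5. Physical meaning of the separate terms

The first three terms of Eq. (17) have the form of Eq. (2), with $D_n=-\Sigma/\bar s$. They are now evaluated on the full flow. The fourth term is the contribution missing from Ref. [8].

This term cannot be dropped. For a core that emits no energy, $\mathbf Q=0$ implies $\bar H\Sigma=0$. Since $\bar H>0$ at small velocities, Eq. (2) alone can then describe only flows with no net entropy production.

For $W=0$, Eq. (18) gives

$$|\bar{\boldsymbol\Theta}|\,\Sigma=\frac{\bar\rho_nU|\bar{\mathbf w}|}{\bar s\bar T}\,F_{nx}.$$

In helium II near 1.8 K, $\bar s\bar T/\bar\rho_n$ is of order $10^3\ {\rm m^2\,s^{-2}}$. At laboratory velocities the $D_n$ term is thus a minute fraction of the drag. An appreciable axial friction, such as that suggested by Ref. [16], must be carried by $Q_z$ in this setting.

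By part (d), the velocity circulation $\Gamma_n=\lim\langle\oint\mathbf v_n\cdot d\boldsymbol\ell\rangle_R$ also exists, and

$$\bar s\,\mathcal C_n=\bar\rho_n(\Gamma_n-\kappa)+\bar s\lim_{R\to\infty}\Big\langle\oint\delta(\rho_n/s)\,\bar{\mathbf w}\cdot d\boldsymbol\ell\Big\rangle_R .\tag{19}$$

If one neglects the last term, the recoil $\bar{\boldsymbol\Theta}\Sigma$, and the difference between $\rho^*$ and $\bar\rho_n$, one finds $\mathbf F_n=-\bar\rho_n\Gamma_n\hat{\mathbf z}\times\bar{\mathbf v}_n+\bar\rho_nU\mathbf Q$. This is the Oseen result of Refs. [3,4]. As in aerodynamics [17], it matters that the contours cross the wake at right angles, which circles do.

Equations (13) and (16) describe effects with no counterpart in that approximation. The wake carries a temperature signal of the same order as its velocity deficit. Its components parallel and perpendicular to $\bar{\mathbf w}_\parallel$ spread at different rates. It also contributes $-\epsilon\,\bar{\mathbf w}\cdot\mathbf Q$ to the superfluid circulation, so the part accumulated outside the wake, $\kappa+\epsilon\,\bar{\mathbf w}\cdot\mathbf Q$, is in general not quantized.

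## 3. Discussion and conclusions

We have extended the Kutta–Joukowski theorem to the full dissipative two-fluid equations. For given $\kappa$ and $W$, the core influences the leading far field only through the three components of the force.

For a free vortex, $\mathbf F=0$ and $W=0$. Equations (17) and (18) then determine all the coefficients from the velocities relative to the vortex:

$$\Sigma=\frac{\bar\rho_s\kappa U\bar w_y}{\bar T},\qquad\mathcal C_n=-\frac{\kappa\bar j_x+\bar\Theta_y\Sigma}{\bar sU},\qquad\mathbf Q=\frac{\bar\rho_s\kappa\bar w_y}{U}(\rho^*)^{-1}\Big(\hat{\mathbf x}+\frac{U\bar{\boldsymbol\Theta}_\parallel}{\bar T}\Big).\tag{20}$$

For $\bar{\mathbf w}\perp\hat{\mathbf z}$, write the laboratory velocity of the vortex as $\mathbf v_s+\alpha\,\hat{\mathbf z}\times\mathbf w+\alpha'\mathbf w$, with the usual mutual friction coefficients. Then $U\bar w_y=\alpha\bar w^2$ and $U^2=[\alpha^2+(1-\alpha')^2]\bar w^2$. Up to relative corrections quadratic in the velocities,

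$$Q_x=\frac{\bar\rho_s}{\bar\rho_n}\,\frac{\alpha\,\kappa}{\alpha^2+(1-\alpha')^2}.$$

The balance (18) has a wider range than the rest of the theorem. Its derivation uses only the decay condition (A.1), so it holds at any speed for flows with that decay. The same calculation applies to a mixture of conserved condensates $X$ with Andreev–Bashkin entrainment [18]. One replaces the terms containing $B$, $\mathbf j$ and $\mathbf v_s$ by sums over $X$, and obtains, under the same decay condition,

$$\Big(\mathbf F+\sum_X\kappa_X\,\hat{\mathbf z}\times\bar{\mathbf j}_X\Big)\cdot\bar{\mathbf v}_n=\bar T\Sigma-W .$$

The theorem has limits. It applies to every steady solution in the stated class, but it does not establish that one exists for a given core. The values of $\mathcal C_n$ and $\mathbf Q$ for a pinned vortex still depend on the core. The case $U=0$ and the far field of supercritical flows are not covered.

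## Appendix A. Derivation of the force formula (17)

Let $u$ denote the deviations of $(B,\mathbf v_s,T,\mathbf v_n)$, and set

$$\gamma=|\nabla\mathbf v_n|+|\nabla T|+|\tau|+|h|+|\mathbf q|.$$

Since $h\to0$, Eq. (4) gives $\delta B=-h$. Appendix B proves that

$$|u|^2+\gamma\in L^2.\tag{A.1}$$

By the Cauchy–Schwarz inequality, $\langle\oint(|u|^2+\gamma)\,d\ell\rangle_R\to0$. We write $\simeq$ for equality up to terms whose averages vanish in this limit.

Following Refs. [6–8], we expand Eq. (3):

$$\begin{aligned}(\delta\Pi+\tau)\cdot\mathbf n={}&\bar s\,\delta H\,\mathbf n+\bar{\mathbf v}_s\,(\delta\mathbf j\cdot\mathbf n)+\bar{\boldsymbol\Theta}\,(\delta\mathbf S\cdot\mathbf n)+\big[(\bar{\mathbf j}\cdot\mathbf n)\delta\mathbf v_s-(\bar{\mathbf j}\cdot\delta\mathbf v_s)\mathbf n\big]\\&+\big[(\bar{\mathbf S}\cdot\mathbf n)\delta\boldsymbol\Theta-(\bar{\mathbf S}\cdot\delta\boldsymbol\Theta)\mathbf n\big]+O(|u|^2+\gamma).\end{aligned}$$

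For a constant vector $\mathbf c$ and a field $\mathbf X$ with $c_zX_z=0$,

$$\oint\big[(\mathbf c\cdot\mathbf n)\mathbf X-(\mathbf c\cdot\mathbf X)\mathbf n\big]d\ell=\hat{\mathbf z}\times\mathbf c\oint\mathbf X\cdot d\boldsymbol\ell+\hat{\mathbf z}\oint(\mathbf c\cdot\mathbf n)X_z\,d\ell .$$

This applies to both brackets. The mass flux vanishes and $\oint\delta\mathbf S\cdot\mathbf n\,d\ell\simeq\Sigma$, so

$$\mathbf F\simeq-\kappa\,\hat{\mathbf z}\times\bar{\mathbf j}-\bar s\,\hat{\mathbf z}\times\bar{\mathbf v}_n\oint\boldsymbol\Theta\cdot d\boldsymbol\ell-\bar{\boldsymbol\Theta}\Sigma-\bar s\oint\big(\delta H\,\mathbf n+U\delta\Theta_z\,n_x\hat{\mathbf z}\big)d\ell .\tag{A.2}$$

Expanding the energy flux in the same way gives

$$W\simeq\bar H\Sigma+\bar sU\oint\delta H\,n_x\,d\ell .\tag{A.3}$$

Take the scalar product of Eq. (A.2) with $\bar{\mathbf v}_n$ and add Eq. (A.3). The integrals cancel, and Eq. (18) follows from $\bar H=\bar T+U\bar\Theta_x$.

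Now define the vector $a=(\delta H/U,\ \delta\Theta_z)$ in the $xz$ plane. Appendix B also proves that

$$\Big\langle\oint a\,n_x\,d\ell\Big\rangle_R\to-\frac{\rho^*\mathbf Q}{\bar s},\qquad\Big\langle\oint a\,n_y\,d\ell\Big\rangle_R\to0.\tag{A.4}$$

The last term of Eq. (A.2) therefore tends to $U\rho^*\mathbf Q$. Since $U>0$, the $y$ component of Eq. (A.2) shows that $\mathcal C_n$ exists. This proves Eq. (17). Inserting Eq. (A.4) in Eq. (A.3) completes part (c).

## Appendix B. Derivation of the far field

We write $Y_p=L^p\cap L^\infty$, and $\Delta_{\mathbf l}X=X(\cdot+\mathbf l)-X$ for a translation $\mathbf l$ in the plane. The treatment of the nonlinear terms as small coefficients in Section B.4 is modelled on the incompressible theory [13,14].

### B.1. Consequences of finite dissipation

Because $e_{zz}=0$, we have $|\nabla\cdot\mathbf v_n|=3|e^\circ_{zz}|$. Equation (5) then shows that $e$ and $\nabla T$ belong to $L^2$. A positive semidefinite matrix $M$ satisfies $|Mx|^2\le\|M\|\,x\cdot Mx$. Applying this to the bulk viscosities gives $h,\tau\in L^2$.

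Let $\omega$ be a cutoff vanishing near the core and for $r>2L$, and equal to 1 from a fixed large radius up to $r=L$. It can be chosen with $\iint|\nabla\omega|^2$ bounded as $L\to\infty$. Korn's inequality $\iint|\nabla\mathbf X|^2\le2\iint|e(\mathbf X)|^2$, applied to $\mathbf X=\omega\mathbf v_n$, gives $\nabla\mathbf v_n\in L^2$. Hence

$$\gamma\in Y_2,\qquad\sigma\in Y_1.$$

For $|\mathbf l|\le1$, set $\phi=\int_0^1\mathbf l\cdot\delta\mathbf v_s(\mathbf r+t\mathbf l)\,dt$. This function is bounded, and $\nabla\phi=\Delta_{\mathbf l}\mathbf v_s$. The in-plane part of $\Delta_{\mathbf l}\mathbf j$ has the form $M\nabla\phi+\mathbf Y$. By (S1), $M$ is uniformly positive at large $r$. The term $\mathbf Y=O(|\Delta_{\mathbf l}T|+|\Delta_{\mathbf l}\mathbf v_n|+|\Delta_{\mathbf l}h|)$ is bounded in $L^2$.

Testing $\nabla\cdot\Delta_{\mathbf l}\mathbf j=0$ against $\omega^2\phi$ gives

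$$\iint\omega^2|\nabla\phi|^2\le C\iint\big(\phi^2|\nabla\omega|^2+\omega^2|\mathbf Y|^2\big).$$

Thus $\Delta_{\mathbf l}\mathbf v_s$ is bounded in $L^2$, uniformly for $|\mathbf l|\le1$.

We now multiply $u$ and the dissipative fluxes by a cutoff that vanishes in a large disc. The resulting $u$ is defined on the whole plane, with $\|u\|_\infty$ as small as desired. The equations hold up to continuous sources of compact support. We add to $\gamma$ the indicator function of a disc containing the modified region.

The preceding bounds give $\Delta_{\mathbf l}u\in L^2$ for every $\mathbf l$. By mollification they also give a decomposition

$$u=u'+u'',\qquad\nabla u'\in L^2,\qquad u''\in Y_2.\tag{B.1}$$

The same is true of any smooth function of $u$.

### B.2. Splitting of the equations

Set $\beta=\delta B$ and $b=(\delta j_y,\ \delta v_{sx},\ \delta\Pi_{yy},\ S_y)$. To first order, $\beta=b=0$ is the shear disturbance (9), for which $a=\rho^*\mathbf V/\bar s$. By (S1) and (S2), $(\beta,a,b)$ are therefore smooth coordinates near $u=0$. With $\mathbf V=\bar s(\rho^*)^{-1}a$,

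$$(\delta\mathbf v_n,\ \delta T,\ \delta\mathbf v_s)=(\mathbf V,\ -\bar{\boldsymbol\Theta}\cdot\mathbf V,\ \epsilon(\bar{\mathbf w}\cdot\mathbf V)\hat{\mathbf y})+O(|a|^2+|b|+\gamma).\tag{B.2}$$

Let $f(\beta,a,b)=(\delta j_x,-\delta v_{sy},\delta\Pi_{yx},\delta S_x)$. The equations for mass, superfluid vorticity, $y$ momentum and entropy read

$$\partial_yb+\partial_xf=\nabla\cdot O(\gamma)+g,\qquad g\in Y_1,\qquad\iint g=(0,-\kappa,-F_y,\Sigma).\tag{B.3}$$

Next, subtract $\bar H$ times the entropy equation from the energy equation, and $\bar\Theta_z$ times the entropy equation from the $z$ momentum equation. Using $\nabla\cdot\mathbf j=0$, we obtain

$$\partial_k(S_ka+d_k)=N_0,\tag{B.4}$$

where

$$d_k=\Big(\frac1U\Big[\Big(1-\frac{\bar H}T\Big)q_k+\tau_{ki}v_{ni}-\rho hv_{nk}\Big],\ \ \tau_{zk}-\bar\Theta_z\frac{q_k}T\Big).$$

Outside a disc, $N_0=-(\bar H/U,\bar\Theta_z)\,\sigma$, so $N_0\in Y_1$. We define $\mathbf Q$ by

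$$\iint N_0=-U\rho^*\mathbf Q.\tag{B.5}$$

The definitions (6) then give $U\rho^*\mathbf Q=\big((\bar H\Sigma-W)/U,\ F_z+\bar\Theta_z\Sigma\big)$.

Let $f_a$ and $f_b$ be the derivatives of $f$ at $u=0$, and let $\mathcal L=\partial_y+f_b\partial_x$. Equation (B.4) implies $\bar sU\partial_xa=\nabla\cdot O(|u|^2+\gamma)+N_0$. Substituting this in Eq. (B.3),

$$\mathcal Lb=\nabla\cdot O(|u|^2+\gamma)+g-\frac{f_aN_0}{\bar sU}.\tag{B.6}$$

The operator $\mathcal L$ is elliptic. Indeed, a null vector of $k_y+k_xf_b$ for real $\mathbf k\ne0$ requires $k_x\neq0$. Together with $\beta=a=0$ it would solve Eqs. (8), contradicting (S3). Hence $\mathcal L$ has a fundamental solution $K$, homogeneous of degree $-1$ and smooth away from the origin.

To find the equation for $a$, we expand

$$d_y=-\bar\eta\,\partial_y\mathbf v_{n\parallel}-\bar\eta\,\hat{\mathbf x}\,\partial_xv_{ny}+\frac{\bar\chi}{\bar T}\bar{\boldsymbol\Theta}_\parallel\partial_yT+O(|u|\gamma).$$

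By Eq. (B.2), the first and third terms combine into $-\bar s\nu\,\partial_ya+\partial_yO(|a|^2+|b|+\gamma)$. The second contributes $\partial_xO(\gamma)$ to $\partial_yd_y$. Equation (B.4) becomes

$$\bar s(U\partial_x-\nu\partial_y^2)a=\partial_xN_1+\partial_yN_2+\partial_y^2N_3+N_0,\tag{B.7}$$

with

$$|N_1|\le C(|u||a|+\gamma),\qquad|N_2|\le C(|b|+\gamma)(|a|+\gamma),\qquad|N_3|\le C(|a|^2+|b|+\gamma).\tag{B.8}$$

It is essential that $N_2$ contains no term in $|a|^2$. This holds because $S_y$ is a component of $b$.

We use the following standard bounds, valid for $1<p,q<\infty$. They follow from the Marcinkiewicz multiplier theorem [19] and the weak Young inequality [20].

- Convolution with $\nabla K$, $\partial_xG$ or $\partial_y^2G$ is bounded on $L^p$.
- Convolution with $\partial_yG$, $K$ or $G$ maps $L^p$ to $L^q$ when $1/p-1/q$ equals $1/3$, $1/2$ or $2/3$, respectively.

The symbols of $\mathcal L$ and of the heat operator are invertible for $\mathbf k\ne0$. Two tempered solutions of the same equation thus differ by a polynomial. This polynomial vanishes whenever the solutions are sums of $L^p$ functions and functions tending to zero. All the convolution representations below are justified in this way.

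### B.3. A first decay estimate

We first prove that $a\in L^6$, using streamline (von Mises) coordinates. Let $\omega_R$ increase from 0 to 1 on $R<r<2R$. With in-plane vectors understood, set

$$g_R=\nabla\cdot[\omega_R(\delta\mathbf S+\mathbf q/T)],\qquad\mathbf Z=\nabla(\nabla^2)^{-1}g_R,\qquad\mathbf J=\bar{\mathbf S}+\omega_R(\delta\mathbf S+\mathbf q/T)-\mathbf Z .$$

Then $\nabla\cdot\mathbf J=0$ and $\mathbf Z\in Y_3$. Apply the inequality $\|\nabla(\nabla^2)^{-1}X\|_\infty^2\le C\|X\|_1\|X\|_\infty$ separately to the two terms of

$$g_R=\omega_R\sigma+\nabla\omega_R\cdot(\delta\mathbf S+\mathbf q/T).$$

This shows that $\|\mathbf J-\bar{\mathbf S}\|_\infty\to0$ as $R\to\infty$. Fix $R$ so that $J_x\ge\bar sU/2$. The stream function $\psi$ of $\mathbf J$ then gives a $C^1$ bi-Lipschitz change of variables $(x,y)\mapsto(x,\psi)$ of the plane.

Outside a disc, Eq. (B.4) and the entropy equation give

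$$(\mathbf S+\mathbf q/T)\cdot\nabla a=\partial_k(aq_k/T-d_k)+N_0-a\sigma .$$

Splitting $a=a'+a''$ as in Eq. (B.1), we also have

$$\mathbf Z\cdot\nabla a=\mathbf Z\cdot\nabla a'+\nabla\cdot(\mathbf Za'')-g_Ra''.$$

Hence $\mathbf J\cdot\nabla a$ is the divergence of an $L^2$ field plus a function in $L^{6/5}$.

Since $(\mathbf J\cdot\nabla a)\,dx\,dy=(\partial_xa)_\psi\,dx\,d\psi$, the derivative $(\partial_xa)_\psi$ has the same form in the new variables. Subtracting $\partial_\psi^2a=\partial_\psi(\partial_\psi a')+\partial^2_\psi a''$, we obtain

$$(\partial_x-\partial_\psi^2)a=\partial_xX_1+\partial_\psi X_2+\partial_\psi^2X_3+X_0,\qquad X_1,X_2,X_3\in L^2,\quad X_0\in L^{6/5}.$$

The heat-kernel bounds give $a\in L^2+L^6$. As $a$ is bounded, $a\in L^6$.

Equation (B.3) can now be written as $\partial_yb+\partial_xf(0,0,b)=\nabla\cdot X+g$, with $X\in L^6$. Its finite differences satisfy

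$$\mathcal L\Delta_{\mathbf l}b=-\partial_x(M\Delta_{\mathbf l}b)+\nabla\cdot\Delta_{\mathbf l}X+\Delta_{\mathbf l}g,\qquad|M|\le C\|b\|_\infty .$$

Since $\Delta_{\mathbf l}b\in Y_2\subset L^6$, it follows that

$$\|\Delta_{\mathbf l}b\|_6\le C\|b\|_\infty\|\Delta_{\mathbf l}b\|_6+C\big(\|X\|_6+\|g\|_{3/2}\big).$$

The first term on the right can be absorbed because $\|b\|_\infty$ is small. The resulting bound is independent of $\mathbf l$. Letting $|\mathbf l|\to\infty$ and using Fatou's lemma gives $b\in L^6$. Then $|u|^2\in L^3$, and Eq. (B.6) improves this to $b\in L^3$.

### B.4. Improved decay

By Eq. (B.8), we may write $N_i=m_ia+N_i'$ for $i=1,2,3$. The matrices $m_i$ are supported in $r>R$ and satisfy

$$|m_1|+|m_3|\le C|u|,\qquad|m_2|\le C(|b|+\gamma),$$

while $N_1',N_3'\in Y_3$ and $N_2'\in Y_{6/5}$. Equation (B.7) takes the form $a=\mathcal Ka+a_*$, where

$$\bar sU\,\mathcal Ka=\partial_xG*(m_1a)+\partial_yG*(m_2a)+\partial_y^2G*(m_3a).$$

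The term $a_*$ comes from $N_0$ and the $N_i'$, and belongs to $L^4\cap L^6$.

On both $L^4$ and $L^6$,

$$\|\mathcal K\|\le C\big(\|m_1\|_\infty+\|m_2\|_3+\|m_3\|_\infty\big),$$

which is less than 1 for large $R$. The series $\sum_n\mathcal K^na_*$ thus converges in both spaces, and its sum is the unique $L^6$ solution $a$. Hence $a\in L^4$, which proves Eq. (A.1).

Equation (B.6) now gives $b\in L^p$ for every $p>2$. Taking $p=9/4$ in Eq. (B.8), we find $N_1\in Y_2$, $N_3\in Y_{9/4}$ and $N_2\in L^{36/25}$. Consequently

$$a=a_0+a_1,\qquad a_0=\frac{G*N_0}{\bar sU},\qquad a_1\in L^{36/13}.\tag{B.9}$$

### B.5. The two scaling limits

For $X\in L^p$ with $p<3$, the function $LX(L^2x,Ly)$ has norm $L^{1-3/p}\|X\|_p$, which tends to zero. This disposes of $a_1$ and of the remainder in Eq. (B.2). For the leading part,

$$La_0(L^2x,Ly)=\frac1{\bar sU}\iint G\Big(x-\frac{x'}{L^2},\,y-\frac{y'}L\Big)N_0(x',y')\,dx'dy'.$$

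By dominated convergence and Eq. (B.5), this tends to $-G\rho^*\mathbf Q/\bar s$ in $L^1_{\rm loc}$. Since $G$ commutes with $\rho^*$, Eq. (B.2) gives part (a).

Now let $\varphi$ be a test function supported away from the origin, and put $\varphi_R=\varphi(\cdot/R)$. Any $X\in L^2$ satisfies $R^{-1}\iint X\varphi_R\to0$. We claim that

$$\frac1R\iint a\,\varphi_R\to-\frac{\rho^*\mathbf Q}{\bar s}\int_0^\infty\varphi(x,0)\,dx .\tag{B.10}$$

For $a_0$ this follows by dominated convergence. Indeed, $RG(Rx,Ry)$ is the kernel (14) with $\nu$ replaced by $\nu/R$, which concentrates on the positive $x$ axis.

The remainder satisfies $\bar sU\partial_xa_1=\partial_xN_1+\partial_yN_2+\partial_y^2(N_3+\bar s\nu a_1)$. We test this equation against

$$\Phi(x,y)=\vartheta(x/R^2)\int_{x/R}^\infty\varphi(t,y/R)\,dt,$$

where $\vartheta$ is smooth, equal to 0 below $-2$ and to 1 above $-1$. The support of $\Phi$ has area $O(R^3)$, and

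$$\partial_x\Phi=-\varphi_R/R+O(R^{-2}),\qquad\partial_y\Phi=O(R^{-1}),\qquad\partial_y^2\Phi=O(R^{-2}).$$

Hölder's inequality, with $a_1,N_1,N_3\in L^{36/13}$ and $N_2\in L^{36/25}$, gives

$$\frac1R\iint(\bar sUa_1-N_1)\varphi_R=O(R^{-1/12}).$$

As $N_1\in L^2$, the claim follows. Choosing $\varphi=\varpi(r)n_x$ and $\varphi=\varpi(r)n_y$ in Eq. (B.10) proves Eq. (A.4).

Finally, Eq. (B.6) shows that $b$ equals $K*(g-f_aN_0/\bar sU)$ plus a function in $L^2$. Therefore, as distributions away from the origin,

$$R\,b(R\mathbf r)\to K(\mathbf r)\Big[(0,-\kappa,-F_y,\Sigma)+\frac{f_a\rho^*\mathbf Q}{\bar s}\Big].\tag{B.11}$$

Every field deviation is a linear combination of $a$ and $b$, up to a term $O(|u|^2+\gamma)\in L^2$. Equations (18) and (B.5) express $\Sigma$ and $\rho^*\mathbf Q$ through $\kappa$, $\mathbf F$ and $W$. Equations (B.10) and (B.11) thus prove part (d). ∎
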